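# The sharp coupling threshold for the potential landscape of a ring of bistable particles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the critical points of
$$V(x)=\sum_{k\in\mathbb Z/N}\Big(\tfrac14x_k^4-\tfrac12x_k^2+\tfrac\gamma4(x_{k+1}-x_k)^2\Big),\qquad N\ge3 .$$
They govern the metastable behaviour of $dx=-\nabla V\,dt+\sigma\,dB$. The potential is invariant under the group $G$ generated by shifts, reflections and $x\mapsto-x$. The origin bifurcates at $\gamma_m=(1-\cos(2\pi m/N))^{-1}$, for $1\le m\le N/2$.

**Previous results.** Berglund, Fernandez and Gentz [1] showed that there are $3$ critical points for $\gamma\ge\gamma_1$ and $3^N$ for $\gamma\le1/4$. Their main result in [2, Theorems 2.1–2.2] states that for each *fixed* $M$ there is an $N_M$ such that, for $N\ge N_M$ and $\gamma_{M+1}<\gamma<\gamma_M$, there are exactly
$$3+\sum_{m=1}^M\frac{4N}{\gcd(N,2m)}$$
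critical points, with known indices. No bound on $N_M$ is given, so this covers $\gamma\ge cN^2$. Later work treats the synchronised regime [3] and solutions continued from zero coupling [4]. To my knowledge, the range in [2] has not been enlarged.

We extend the classification down to $\gamma\sim N/\pi^2$ and prove that it fails below that value. Put
$$N_*(\gamma)=\pi^2\gamma-\tfrac52\sqrt\gamma\,\log\gamma .$$

**Theorem.** *There are absolute constants $C_0,\gamma_0$ such that the following holds for all $\gamma\ge\gamma_0$ and $N\ge 3$.*

**(a)** *Suppose $N\le N_*(\gamma)-C_0\sqrt\gamma$, and let $M$ be the number of $m$ with $\gamma<\gamma_m$. The critical points of $V$ are $0$, the minima $\pm(1,\dots,1)$, and two $G$-orbits for each $m=1,\dots,M$. Each of these two orbits has $2N/\gcd(N,2m)$ points. They are nondegenerate, with Morse indices $2m-1$ and $2m$ respectively.*

**(b)** *If $N\ge N_*(\gamma)+C_0\sqrt\gamma$, then $V$ has a nonconstant local minimum.*

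Thus the classification first fails at
$$\gamma=\frac N{\pi^2}+\frac5{2\pi^3}\sqrt N\log N+O(\sqrt N).$$
Substituting $\gamma=\gamma_{M+1}$ shows that the optimal constant in [2] is
$$N_M=2M^2+\tfrac{5\sqrt2}{\pi}M\log M+O(M).$$
The leading-order formula of [2] for the saddle heights also extends to the whole range (a); see the end of Section 5. We do not compute $C_0$ or $\gamma_0$.

**Method and credit.** As in [2], critical points are periodic orbits of an area-preserving map, but we use no result of [2]. The threshold reflects the competition, familiar in physics [5], between lattice pinning and the attraction of kinks.

Complex time–energy coordinates and the inner equation come from Lazutkin's theory of separatrix splitting [6]. The normal form at the saddle follows Moser and Fontich–Simó [7]. Positivity has been used to show that a Stokes constant is nonzero, for example in [8], and to study the semistandard map [9].

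The main new difficulty is that resonances of order up to $\sqrt N$ occur, and none of their leading coefficients may vanish. Proposition 2 handles this by showing that the positivity of the semistandard map survives perturbation.

Below, $c,C$ are positive constants, and $[g]_k$ is the $k$th Laurent coefficient of $g$.

## 2. Reduction to an upper bound

Put $\varepsilon=\sqrt{2/\gamma}$. Critical points are the $N$-periodic solutions of
$$\Delta x_k:=x_{k+1}-2x_k+x_{k-1}=\varepsilon^2(x_k^3-x_k).\tag{1}$$
There are finitely many complex solutions. The real ones satisfy $|x_k|\le1$ by the maximum principle.

With $v_k=(x_{k+1}-x_{k-1})/(2\varepsilon)$, equation (1) is the iteration of the Verlet map $F$. It is the composition of the three shears
$$v\mapsto v+\tfrac\varepsilon2(x^3-x),\qquad x\mapsto x+\varepsilon v,\qquad v\mapsto v+\tfrac\varepsilon2(x^3-x).$$
The map $F$ is odd, has determinant one, and is conjugated to its inverse by $v\mapsto-v$.

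*Multiplicity* means multiplicity as a complex solution. By elimination of variables, it is the same for a zero of $\nabla V$ and for the corresponding fixed point of $F^N$. It equals one exactly at nondegenerate critical points.

Along a nonzero real orbit, follow $\phi=\arg(v+ix)$ continuously through the shears. The middle of the second shear defines $\phi$ at half-integer times. A solution is odd about an integer or half-integer time when $\phi\in\pi\mathbb Z$ there, and even when $\phi\in\frac\pi2+\pi\mathbb Z$. A critical point has *winding number* $m$ if $\phi$ increases by $2\pi m$ in $N$ steps. We write
$$n=2m,\qquad K=\gcd(N,n),\qquad q=n/K,\qquad\alpha=N/n .$$

The map $DF(0)$ is conjugate to the rotation by $\theta$, where $\varepsilon=2\sin(\theta/2)$. The cubic term decreases $\phi$, strictly when $x\ne0$, and linear shears preserve the order of rays. Hence a critical point of winding number $m\ge1$ satisfies
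$$2\pi m<N\theta,\quad\text{and so}\quad\gamma<\gamma_m.\tag{2}$$

**Proposition 1.** *For suitable $C_0,\gamma_0$, under the hypothesis of (a), every nonconstant critical point has winding number at least one. Those of winding number $m\ge1$ have total multiplicity at most $4N/K$.*

**Proof of (a) from Proposition 1.** Let $\gamma<\gamma_m$ and $l=N/K$, so that $l\theta>q\pi$.

*Existence.* Start a solution at a time $k_0\in\{0,\frac12\}$ on one of the rays $\phi=0$ or $\phi=\pi/2$. Up to time $k_0+l/2$, the increase of $\phi$ exceeds $q\pi/2$ for small amplitude. It is less than $\pi/2$ for large amplitude, since $x,v$ then stay positive. So for some amplitude it equals $q\pi/2$. The two reflection symmetries give $x_{k+l}=(-1)^qx_k$, and we obtain a critical point of winding number $m$.

Take one such solution that is odd about $0$. Take a second that is odd about $\frac12$ if $q$ is odd, and even about $0$ if $q$ is even (in which case $l$ is odd). They are not related by a shift and a sign. Otherwise one sequence would have both an odd period and an antiperiod, and would vanish.

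If $x_{k+j}=\pm x_k$ for all $k$, then $\phi$ increases by a multiple of $\pi$ in $j$ steps, so $N\mid2mj$ and $l\mid j$. Each solution therefore has at least $2N/K$ images under shifts and sign. By Proposition 1, these two families contain all critical points of winding number $m$, each has exactly $2N/K$ points, and all are nondegenerate.

*Indices.* The hypothesis of (a) persists when $\gamma$ increases. So the two families continue, with constant indices, as $\gamma\uparrow\gamma_m$. By (2) they tend to $0$.

At $\gamma_m$, exactly the eigenvalues numbered $2m$ and $2m+1$ of $-\Delta-\varepsilon^2$ vanish. The operator $-\Delta-\varepsilon^2+\varepsilon^2x^2$ annihilates $x$, so near the bifurcation its eigenvalue number $2m+1$ is nonnegative. The same then holds for $\varepsilon^2\operatorname{Hess}V=-\Delta-\varepsilon^2+3\varepsilon^2x^2$. Hence both indices lie in $\{2m-1,2m\}$.

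For $\gamma$ near $\gamma_m$, all small nonzero critical points have winding number $m$, and the origin has odd index on both sides of $\gamma_m$. Constancy of the degree of $\nabla V$ on a small ball forces the two families to have indices of opposite parity. Reflections preserve the index, so each family is a $G$-orbit. ∎

## 3. Positivity at resonances of high order

This section is independent of the rest of the paper. Let $n\ge2$, and let $\alpha\in\mathbb Q$ have denominator $q\mid n$. Let $\Phi(\zeta,p)$ and $\Psi(\zeta,p)$ be holomorphic for $r\le|\zeta|\le R$, $|p|\le R$. Assume:

- **(H1)** $|\Phi|\le C_1(|\zeta|+r/|\zeta|)$ and $|\Psi|\le C_1$.
- **(H2)** At $p=0$, $[\Phi]_1=-1$ and $[\Psi]_0=0$.
- **(H3)** $\Phi(\bar\zeta,-\bar p)=\overline{\Phi(\zeta,p)}$ and $\Psi(\bar\zeta,-\bar p)=-\overline{\Psi(\zeta,p)}$.
- **(H4)** $R\ge C_2\sqrt n$ and $r\le\exp(-C_2\log^2n)$, where $C_2$ is sufficiently large in terms of $C_1$.

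Write $\delta g_j=g_{j+1/2}-g_{j-1/2}$ and $\mu g_j=\frac12(g_{j+1/2}+g_{j-1/2})$. For $n$-periodic sequences $(u_j)_{j\in\mathbb Z}$ and $(p_j)_{j\in\mathbb Z+1/2}$, consider
$$\delta p=\Phi-\mathcal R,\qquad\delta u=p+\mu\Psi,\qquad\langle u\rangle=0 .\tag{3}$$
Here $\langle\cdot\rangle$ is the mean, $\mathcal R=\langle\Phi\rangle$, and $\Phi,\Psi$ are evaluated at $(\zeta_j,\mu p_j)$ with $\zeta_j=\omega e^{2\pi i\alpha j+u_j}$.

**Proposition 2.** *For $r^{0.999}\le|\omega|\le r^{0.001}$, system (3) has a unique solution with $|u_j|\le1$ and $|p_j|\le1/(8n)$. It is $q$-periodic and holomorphic in $\omega$, and*
$$\mathcal R=\sum_{l\in\mathbb Z}c_l\,\omega^{ql},\qquad|\mathcal R|\le1,\qquad|c_1|\ge16^{-q}.$$

**Proof.** Constants $C$ depend only on $C_1$. Put $\eta=1/C_2$.

*Step 1: the solution.* Cauchy's estimates give
$$|\Psi|\le C(|\zeta|+r/|\zeta|+|p|/R).\tag{4}$$
Let $\delta^{-1}$ subtract the mean and then take the primitive of mean zero. Its norm is at most $2n$. The map
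$$(u,p)\mapsto\big(\delta^{-1}(p+\mu\Psi),\ \delta^{-1}\Phi-\langle\Psi\rangle\big)$$
is a contraction of the stated ball in the norm $\max(\|p\|_\infty,\|u\|_\infty/(8n))$. Its fixed point is $O(n^2(|\omega|+r/|\omega|))$.

By uniqueness, $u_j=u(\omega e^{2\pi i\alpha j})$ and $p_j=p(\omega e^{2\pi i\alpha j})$ for holomorphic functions $u,p$. By (H3), $u$ has real Laurent coefficients. Only the lower bound on $c_1$ remains.

Put $f=\omega e^u$, $\tilde f=r/f$ and $\rho=\sqrt r$, and regard $\Phi,\Psi$ as functions of $\omega$. For the rest of the proof, subscripts denote Fourier coefficients on the circle $\omega=\rho e^{i\varphi}$. Put
$$\|g\|=\sum_j|g_j|,\qquad\|g\|_k=\sum_{j\ge k}|g_j| .$$
We have $f_1\ge\rho/2$. For $g=f,\tilde f,u,p$, Cauchy's estimates give $\sum(1+|j|)|g_j|\le s:=Cn^2\rho$. With $d_k=2\sin\pi k\alpha$, the equations become
$$\begin{aligned}&id_kp_k=\Phi_k,\quad id_ku_k=p_k+(\mu\Psi)_k&&(q\nmid k),\\&u_k=0,\quad p_k=-(\mu\Psi)_k,\quad\mathcal R_k=\Phi_k&&(q\mid k).\end{aligned}\tag{5}$$
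Differentiating $f=\omega e^u$ gives
$$(k-1)f_k=\sum_{j\in\mathbb Z}ju_jf_{k-j}.\tag{6}$$

Put $D_k=|d_k|\ge4/n$ for $1\le k<q$, and $D_q=1/n$. Then $D_{j+l}\le D_j+D_l$ for $j+l\le q$. For $2\le k\le q$ define
$$\hat f_k=\frac1{k-1}\sum_{j=1}^{k-1}\frac{jf_jf_{k-j}}{D_j^2}.$$
We claim that, for $1\le k\le q$,
$$\begin{gathered}f_k\ge\tfrac12\hat f_k\ \ (k\ge2),\qquad u_k\ge0\ \ (k<q),\\ \|f\|_k\le2f_k,\qquad\|p\|_k\le2f_k/D_k,\qquad\|u\|_k\le n^2f_k .\end{gathered}\tag{7}$$
In Steps 2–4 we assume (7) and show that all its inequalities are then strict.

*Step 2: the coefficients decay rapidly.* By (7), $f_k\ge f_1f_{k-1}/8>0$. Symmetrisation in $j\leftrightarrow k-j$, Cauchy–Schwarz and the triangle inequality for $D$ give, in turn,
$$\sum f_jf_{k-j}\le16f_k,\qquad\sum\frac{f_jf_{k-j}}{D_j}\le6\sqrt n\,f_k,\qquad\sum\frac{f_jf_{k-j}}{D_jD_{k-j}}\le\frac{12\sqrt n\,f_k}{D_k},\tag{8}$$
where the sums run over $1\le j<k$.

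Let $\vartheta_k=\|f\|_{k+1}/f_k$. Apply (6) to each $f_l$ with $l>k$, and split the sum into $j\le1$, $1<j<k$ and $j\ge k$. Since $|j|/(l-1)\le2+|l-j|$, we get
$$\|f\|_{k+1}\le s\|f\|_k+2s\|u\|_k+2n^2\sum_{j=2}^{k-1}f_jf_{k+1-j}.$$
In each product, apply $f_j\le\vartheta_{j-1}f_{j-1}$ to the factor with the smaller index, and then use (8). This gives
$$\vartheta_k\le Cn^2\Big(s+\max_{j<k/2}\vartheta_j\Big).$$
The index halves at each step, so
$$\vartheta:=\max_{k\le q}\vartheta_k\le(Cn^2)^{2+\log_2n}\rho .$$
By (H4), $n^5(\vartheta+s)\le\eta$.

*Step 3: the perturbation is relatively small.* Define
$$\nu_1(g)=\max\Big(n\|g\|,\max_{1\le k\le q}\frac{\|g\|_k}{f_k}\Big),\qquad\nu_2(g)=\max\Big(\|g\|,\max_{1\le k\le q}\frac{D_k\|g\|_k}{f_k}\Big).$$
Then $\nu_2\le2\nu_1$, $\nu_1(f)\le2$ and $\nu_2(\mu p)\le2$. From (8) and
$$\|gh\|_k\le\|g\|_k\|h\|+\|g\|\|h\|_k+\sum_{j=1}^{k-1}\|g\|_j\|h\|_{k-j}$$
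we obtain
$$\nu_a(gh)\le14\sqrt n\,\nu_a(g)\,\nu_2(h),\qquad a=1,2.\tag{9}$$

Let $u^-$ and $u^+$ be the parts of $u$ with modes $\le0$ and $\ge q$. Write $|g|$ for the series with coefficients $|g_j|$. The remaining coefficients of $u$ are nonnegative, so $\tilde f=\rho e^{-i\varphi}e^{-u}$ is majorised coefficientwise by $e^{-2i\varphi}|f|\,e^{2|u^-|}e^{2|u^+|}$. Hence
$$\|\tilde f\|_k\le2\|f\|_{k+2}+6s\|u\|_q\le C(\vartheta+n^2s)f_k,$$
and $\nu_1(\tilde f)\le C\eta/n$.

Now expand $\Phi$ and $\Psi$ in monomials, using (H1). For $a\ge1$, the coefficient of $(r/\zeta)^ap^b$ is $O(R^{-b})$ in both. In $\Psi$, the coefficient of $\zeta^ap^b$ is $O(R^{-a-b})$ for $a\ge0$. In $\Phi$, it is $O(R^{1-a-b})$ for $a\ge1$ and $O(\rho R^{-b})$ for $a=0$. Summing with (9) and (H2) gives
$$\nu_1(\Phi+f)+\nu_2(\Psi)\le C\big(\sqrt n/R+n\rho+\nu_1(\tilde f)\big)\le C\eta.\tag{10}$$

*Step 4: strict inequalities.* For $k<q$, (5) and (10) give
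$$|p_k|=(1+O(\eta))f_k/D_k,\qquad u_k=(1+O(\eta))f_k/D_k^2>0 .$$
For these $k$ we also have $\|p\|_{k+1}\le2n\vartheta f_k$. Moreover,
$$\|p\|_q\le\tfrac n4\|\Phi\|_q+\|\Psi\|_q,\qquad\|u\|_k\le\tfrac n4(\|p\|_k+\|\Psi\|_k),\qquad\|f\|_k\le(1+\vartheta)f_k .$$
In (6), the terms with $j\le0$ or $j\ge k$ total $O(n^3sf_k)$, so $f_k=(1+O(\eta))\hat f_k$. Thus every inequality in (7) is strict.

*Step 5: continuity.* Replace $(\Phi,\Psi)$ by $(-\zeta+\tau(\Phi+\zeta),\ \tau\Psi)$, with $0\le\tau\le1$. For $\tau=0$ the solution is a power series in $\omega$, independent of $r$, with $f_k=\hat f_k$ for $2\le k\le q$. In that case (7) holds for all sufficiently small $r$.

Increase $r$ to its given value, and then increase $\tau$ to $1$. Condition (7) is closed along this path, and Steps 2–4 show that it is open. So it holds at the end of the path. Finally,
$$|c_1|\rho^q=|\Phi_q|\ge f_q/2\ge(\rho/16)^q .\qquad∎$$

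**Corollary 3.**

1. *As a function of $\omega^q$, $\mathcal R$ has at most two zeros, with multiplicity, in $r^{0.65}\le|\omega|\le r^{0.1}$.*
2. *If $|c_0|\le\max_{|\omega|=\sqrt r}|\mathcal R-c_0|$, it has no zero in $r^{0.45}\le|\omega|\le r^{0.1}$.*
3. *Any solution of (3) with $r^{0.65}\le|\zeta_j|\le r^{0.1}$ and $|p_j|\le R$ for all $j$ is the solution of Proposition 2.*

**Proof.** Put $y=\omega^q$ and $\varrho=r^q$. For $l\ge1$ we have $|c_l|\le\varrho^{-0.001l}$ and $|c_{-l}|\le\varrho^{0.999l}$, while $|c_1|\ge\varrho^{0.001}$. So on $\varrho^{0.66}\le|y|\le\varrho^{0.09}$,
$$|y\mathcal R-(c_1y^2+c_0y+c_{-1})|<|c_1y^2|/10 .$$
In each of the two margins of this annulus, choose a circle whose radius differs by a factor of at least $2$ from the moduli of both roots of the quadratic. Rouché's theorem gives part 1.

In part 2, $|c_0|\le3\varrho^{0.499}$, so $c_1y$ dominates the sum of all other terms.

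In part 3, the first equation of (3) bounds the oscillation of $p$. The mean of the second, with (4), bounds $\langle p\rangle$. Hence $p=O(nr^{0.1})$ and $u=O(n^2r^{0.1})$. ∎

## 4. The return map

From now on $\varepsilon\to0$.

### 4.1 The limiting equation

The map $F$ is a second-order scheme for $x''=x^3-x$, whose energy is $H=\frac12v^2+\frac12x^2-\frac14x^4$. A solution of energy $E$ with a pole at $0$ is $X(s,E)=\sqrt2/U$, where
$$U''=-U+2EU^3,\qquad U(0)=0,\qquad U'(0)=1 .$$
Away from the poles, $\mathbf X=(X,X')$ has Jacobian $1$ in $(s,E)$.

For $E=k^2/(1+k^2)^2\in[0,\frac14]$ we have $U=\sqrt{1+k^2}\operatorname{sn}(s/\sqrt{1+k^2},k)$. So $X$ is odd, $X(s+\ell)=-X(s)$, and the poles of $X$ form $\ell\mathbb Z+2ih\mathbb Z$, where
$$\ell(E)=2\sqrt{1+k^2}\,\mathrm K(k),\qquad h(E)=\sqrt{1+k^2}\,\mathrm K\big(\sqrt{1-k^2}\big)$$
and $\mathrm K$ is the complete elliptic integral. The line $\operatorname{Im}s=-h$ carries the real bounded orbit, which vanishes at $s=-ih$. We have
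$$\ell(0)=\pi,\qquad\ell'>0,\qquad h(E)=\tfrac12\log(1/E)+O(1),\qquad X(s,\tfrac14)=\coth(s/\sqrt2).$$

Fix $\bar E\in[0,\frac14]$ and $0<D<D'<2h(\bar E)$. Unless stated otherwise, $D=1.9\,h(\bar E)$. The variable $E$ ranges over a small fixed complex disc about $\bar E$, which we may shrink finitely often. The *depth* of $t$ is $-\operatorname{Im}\varepsilon t$.

### 4.2 Exact time–energy coordinates

**Lemma 4.** *On a rectangle $\{|\operatorname{Re}t|<W,\ y_1<\operatorname{Im}t<y_2\}$ with $W\ge3$, there is a linear operator $S$ on bounded holomorphic functions such that*
$$Sg(t+1)-Sg(t)=g(t),\qquad\|S\|\le C(W+y_2-y_1).$$
*If $W=3$, $y_2\le-1$ and $\beta\ne-1$, it can be chosen so that $|g|\le|t|^\beta$ implies $|Sg|\le C_\beta|t|^{\beta+1}$.*

**Proof.** Let $\chi(\operatorname{Re}t)$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The finite sum
$$\sum_{j\ge1}(\chi g)(t-j)-\sum_{j\ge0}((1-\chi)g)(t+j)$$
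solves the difference equation. Its $\bar\partial$-derivative is the periodic function $\sum_j(g\bar\partial\chi)(t+j)$. Subtract the convolution of this function, over the cylinder, with $\cot\pi t\pm i$.

Each of these two kernels is a periodic fundamental solution of $\bar\partial$ and decays exponentially in one vertical direction. Choose the sign so that the non-decaying part integrates over points deeper than $t$ if $\beta<-1$, and shallower than $t$ if $\beta>-1$. The bounds follow. ∎

**Lemma 5.** *There is a holomorphic map $P=(x,v)(t,E)$ on $|\operatorname{Im}\varepsilon t|<D'$, real for real arguments, with $P(t+1,E)=F(P(t,E))$ and the following properties.*

1. *$x(L(E)-t,E)=x(t,E)$ for $E\ne\frac14$, with $L$ given below.*
2. *$P=\mathbf X(\varepsilon t,E)+O(\varepsilon^2)$ for $\varepsilon t$ in a fixed vertical band between $0$ and $\ell(\bar E)$. This estimate persists along horizontal segments of bounded length that stay a fixed distance from the poles.*
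3. *$\det DP=\varepsilon(1+O(\varepsilon^2))$.*

*If $\bar E<\frac14$, then $L=\ell/\varepsilon$. If $\bar E=\frac14$, then*
$$x(t,E)=\mathcal X_\varepsilon(\xi_Ee^{-\lambda\varepsilon t},\eta_Ee^{\lambda\varepsilon t}),\qquad L=\frac{\log(\xi_E/\eta_E)}{\lambda\varepsilon},\tag{11}$$
*whenever both arguments of $\mathcal X_\varepsilon$ are small. Here $\mathcal X_\varepsilon(\xi,\eta)=1+\xi+\eta+\cdots$ is symmetric, real, holomorphic and bounded on a fixed bidisc. With $e=\frac14-E$, the functions*
$$\xi_E=2+O(e),\qquad\eta_E=e/8+O(e^2),\qquad\lambda=\sqrt2+O(|e|+\varepsilon^2)$$
*are holomorphic in $E$ and real for real $E$.*

**Proof.** It suffices to construct $P$ on the band. Iteration of $F^{\pm1}$ then extends it horizontally. Second-order convergence of the scheme gives the rest of property 2. Property 3 follows from Cauchy's estimates on the band and the periodicity of $\det DP$.

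*Case $\bar E<\frac14$.* Use the chart $(\sigma,E)\mapsto\mathbf X(\ell(E)/2+\sigma,E)$ near $\operatorname{Re}\sigma=0$. There $F$ lifts to a map $\mathsf q\mapsto\mathsf q'$ with
$$\mathsf q'-\mathsf q=(\varepsilon,0)+\varepsilon^3\mathsf r\big(\tfrac12(\mathsf q+\mathsf q')\big),$$
where $\mathsf r$ is bounded, holomorphic and real. By reversibility, $\mathsf r_1$ is even and $\mathsf r_2$ is odd in $\sigma$.

We seek $\mathsf q=(\varepsilon t,E)+\mathsf w(t)$ with $\mathsf w_1$ odd and $\mathsf w_2$ even. The equation is $\delta\mathsf w=\varepsilon^3\mathsf r((\varepsilon t,E)+\mu\mathsf w)$. Lemma 4, shifted by $\frac12$ and averaged over $t\mapsto-t$ and $t\mapsto\bar t$, gives a right inverse of $\delta$ of norm $O(1/\varepsilon)$ that reverses parity and preserves reality. The contraction principle gives $\mathsf w=O(\varepsilon^2)$. Finally, translate $t$ by $L/2$.

*Case $\bar E=\frac14$.* Substitute $x=1+\sum_kc_ke^{k\lambda\varepsilon t}$ in (1), with $c_k=c_{-k}$ and $c_1=\beta$. This gives
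$$(\sigma_k-2)c_k=(3c*c+c*c*c)_k,\qquad\sigma_k=4\varepsilon^{-2}\sinh^2(k\lambda\varepsilon/2).$$
For $\lambda$ near $\sqrt2$ and $|k|\neq1$, we have $(\sigma_k-2)^{-1}=(k^2\lambda^2-2)^{-1}+O(\varepsilon^2)$ uniformly in $k$. This holds because $\sinh^{-2}z-z^{-2}$ is bounded in a sector about the real axis.

Divide the equations by $\beta$. The implicit function theorem in $\ell^1$ gives $c$ and $\lambda$, holomorphic for $|\beta|\le\beta_0$ and within $O(\varepsilon^2)$ of their values at $\varepsilon=0$. Induction on the Taylor order gives $c_k=O(\beta^{|k|})$. Uniqueness shows that $\lambda$ is even in $\beta$ and that $c_k=\beta^{|k|}\tilde c_k(\beta^2)$. By the maximum principle, $|\tilde c_k|\le C\beta_0^{-|k|}$. Put
$$\mathcal X_\varepsilon=1+\tilde c_0(\xi\eta)+\sum_{k\ge1}\tilde c_k(\xi\eta)(\xi^k+\eta^k).$$
Then (11), with $\beta^2=\xi_E\eta_E$, solves (1).

At $\varepsilon=0$ these formulas parametrise all solutions near $(1,0)$, and $H=\frac14-4\xi\eta+\cdots$. Choose $\xi_E,\eta_E$ so that they give $X(s,E)$ at $\varepsilon=0$, on a band about a large fixed value of $\operatorname{Re}s$. ∎

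### 4.3 The transition map

Put $P^+=P$ and $P^-(t,E)=(-x,v)(-t,E)$. Both parametrise orbits of $F$, and
$$P^+(t,E)=-P^-(t-L(E),E).\tag{12}$$
Near the imaginary axis, at depths in a compact subset of $(0,D]$, both equal $\mathbf X+O(\varepsilon^2)$. Hence the equation
$$P^-(t,E)=P^+(t+a,E+g)\tag{13}$$
defines functions $a=O(\varepsilon)$ and $g=O(\varepsilon^2)$, which are $1$-periodic in $t$. Regard them as functions of $E$ and
$$z=e^{-2\pi it}/(c_*\varepsilon^4),$$
where $c_*>0$ is a small constant.

**Lemma 6.** *The functions $a,g$ extend holomorphically up to $|z|=1$, with $|a|,|g|\le1$. For real $E$, $|[g]_1|\ge c>0$.*

**Proof.** *Coordinates near the pole.* Use the chart $(T,\mathcal E)\mapsto\mathbf X(\varepsilon T,\varepsilon^{-4}\mathcal E)$, for $|T|$ large and $|\varepsilon T|$, $|\mathcal ET^4|$ small. For $|T|\asymp\varrho$, multiply $x$ by $\varepsilon\varrho$ and $v$ by $(\varepsilon\varrho)^2$. Then $F$ becomes the Verlet map of step $1/\varrho$ for $x''=x^3-(\varepsilon\varrho)^2x$, and $(T/\varrho,\mathcal E\varrho^4)$ are uniformly regular flow-box coordinates. The local error is $O(\varrho^{-3})$, so $F$ reads
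$$(T,\mathcal E)\mapsto\big(T+1+O(T^{-2}),\ \mathcal E+O(T^{-7})\big).\tag{14}$$

Let $Q^\pm$ be $P^\pm$ in this chart. Fix a small $s_0$ and a large $Y$. Start from Lemma 5 at distance of order $1/\varepsilon$ from the pole, and sum (14) along horizontal lines. For $\pm\operatorname{Re}t\ge-5$ and $Y\le|t|\le8s_0/\varepsilon$, this gives
$$Q^\pm=\big(t+O(t^{-1}),\ \varepsilon^4E+O(t^{-6})\big).\tag{15}$$

*The difference of the two solutions.* Let $a^0,g^0$ be the values of $a,g$ at $t_0=-2is_0/\varepsilon$. On the strip $|\operatorname{Re}t|<3$, $2Y<-\operatorname{Im}t<4s_0/\varepsilon$, put
$$W(t)=Q^-(t,E)-Q^+(t+a^0,E+g^0).$$
By (14) and Cauchy's estimates, $W(t+1)=(I+J(t))W(t)$ with $J$ holomorphic and bounded entrywise as below. For large $Y$, Lemma 4 solves $\Xi=I+S(J\Xi)$ by contraction, with $S$ applied entrywise:
$$J=O\begin{pmatrix}t^{-3}&t^2\\t^{-8}&t^{-3}\end{pmatrix},\qquad\Xi-I=O\begin{pmatrix}t^{-2}&t^3\\t^{-7}&t^{-2}\end{pmatrix}.$$
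Then $\Xi^{-1}W$ is periodic and bounded, and it vanishes at $t_0$. Expanding it in $\mathsf e=e^{-2\pi it}$ gives, at depths up to $s_0$,
$$W=\Xi(t)\big(\Theta\,\mathsf e+O(\mathsf e^2)\big),\tag{16}$$
where $\Theta=\Theta(\varepsilon,E)\in\mathbb C^2$ is bounded.

*The extension.* By (15) we can write $Q_2^+=\mathcal G(Q_1^+,E)$, with $\partial_T\mathcal G=O(T^{-6})$. By property 3 of Lemma 5,
$$\partial_E\mathcal G=\det DQ^+/\partial_tQ_1^+=\varepsilon^4(1+O(1/T)).$$
Equation (13) reduces to $\mathcal G(Q_1^-,E+g)=Q_2^-$. At $g=g^0$ its defect is $W_2+O(t^{-6}W_1)=(\Theta_2+O(1/t))\mathsf e$. So for $|\mathsf e|\le c_*\varepsilon^4$ it has a unique solution, and
$$g=g^0+c_*(\Theta_2+O(1/t))z,\qquad a=O(1/t).$$
On $|z|=1$ we have $|t|\to\infty$, so $[g]_1=c_*\Theta_2+o(1)$.

*Nonvanishing.* Suppose that $\Theta_2\to0$ along a sequence with $E$ real. By (15), a subsequence of the first components of $\varepsilon P^\pm$ converges to solutions $y^\pm$ of $\Delta y=y^3$. They are real on the real axis and satisfy
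$$y^\pm=\sqrt2/t+O(t^{-3}),\qquad y^-(t)=-y^+(-t).$$
In the limit, (16) gives $W_1=O(\mathsf e)$ and $W_2=O(t^{-7}\mathsf e)$. The derivatives of $\varepsilon x$ in $T$ and $\mathcal E$ are $O(T^{-2})$ and $O(T^3)$. Therefore $y^+-y^-=O(|t|^{-2}e^{-2\pi|t|})$ on the lower imaginary axis, and by reality also on the upper one.

Let $y=y^\pm$ on $\pm\operatorname{Re}t>0$, $|t|>3Y$. Cauchy's formula gives $y(t)=\int(t-s)^{-1}d\nu(s)$, where $\nu$ is a measure on a circle and two imaginary rays with $\int e^{2\pi|s|}d|\nu|<\infty$. Hence $y\sim\sum y_jt^{-j-1}$ as $t\to\pm\infty$, and
$$\sum_j|y_j|(2\pi)^j/j!<\infty .$$
The $y_j$ are real and vanish for odd $j$. So $B(\xi)=\sum y_j(i\xi)^j/j!$ is real and continuous on $[0,2\pi]$, with $B(0)=\sqrt2$. The Borel transform of the formal identity $\Delta y=y^3$ is
$$(2-2\cos\xi)B(\xi)=(B*B*B)(\xi),$$
with convolution over $[0,\xi]$. Evaluate this at the first zero of $B$, or at $2\pi$ if there is none. The left side vanishes and the right side is positive, a contradiction. ∎

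If $\bar E<\frac14$, put $r_1=e^{-2\pi D/\varepsilon}/(c_*\varepsilon^4)$. Then $a,g$ are bounded on $r_1\le|z|\le1$.

If $\bar E=\frac14$, then $P^\pm$ have the period $2\pi i/(\lambda\varepsilon)$. So the transition (13) commutes with the reflection
$$(t,E)\mapsto\big(\,\overline t-2\pi i/(\overline\lambda\varepsilon),\ \overline E\,\big),\tag{17}$$
where the bars in (17) denote complex conjugation. This extends $a,g$ to $r_1\le|z|\le1$, with $|g|\le1$ and $|a|\le C/\varepsilon$, where now
$$\sqrt{r_1}=\big|e^{-2\pi^2/(\lambda\varepsilon)}\big|/(c_*\varepsilon^4).$$

### 4.4 Exactness

Write $F^*(v\,dx)-v\,dx=d\mathcal S$, where $\mathcal S$ is an even polynomial. For a curve $\Gamma$ with $\Gamma(1)=F(\Gamma(0))$, put $\mathcal I(\Gamma)=\int_\Gamma v\,dx-\mathcal S(\Gamma(0))$. Then $\mathcal I(-\Gamma)=\mathcal I(\Gamma)$. By Stokes' theorem, the change of $\mathcal I$ along a homotopy of such curves is the symplectic area swept out.

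In particular, by (12), unit segments of $P^-(\cdot,E)$ and of $P^+(\cdot,E)$ have the same value of $\mathcal I$. At $E=\frac14$ this holds by continuity. So the homotopy $P^+(t+\tau a,E+\tau g)$ sweeps out zero area. On $|z|=\sqrt{r_1}$ this reads
$$\iint(1+o(1))\big[(1+\tau\partial_ta)g-\tau a\,\partial_tg\big]\,dt\,d\tau=0 .$$
On that circle $a,\partial_ta=O(\varepsilon)$, while $g-[g]_0$ and $\partial_tg$ are $O(\sqrt{r_1})$. Consequently
$$\begin{gathered}{}[g]_0=o(\sqrt{r_1}),\qquad[a]_0=O(\varepsilon),\\|g|\le C\Big(|z|+\frac{r_1}{|z|}\Big),\qquad|a-[a]_0|\le C\Big(|z|+\frac{r_1}{\varepsilon|z|}\Big).\end{gathered}\tag{18}$$

### 4.5 Counting periodic points

Define the return map over half a turn by
$$\mathcal T(t,E)=\big(t+a-L(E+g),\ E+g\big).$$
By (12) and (13), $P^-\circ\mathcal T=-P^-$. So for $n=2m$, the map $P^-$ locally conjugates $\mathcal T^n+(N,0)$ to $F^N$. Solutions of
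$$\mathcal T^n(t,E)=(t-N,E)\tag{19}$$
therefore give critical points, with the same multiplicity.

Suppose that $L(E_*)=\alpha$ for a real $E_*\to\bar E$. Put
$$e_*=\tfrac14-E_*,\qquad b=1/L'(E_*)\asymp\varepsilon e_*,\qquad\kappa=\sqrt{r_1(E_*)}/b,\qquad r=\kappa^{1.99}.$$
If $e_*\ge\varepsilon^2$, then $\kappa\le e^{-c/\varepsilon}$. If $e_*\le\varepsilon^2$, then (11) gives $e_*\asymp e^{-\lambda\varepsilon\alpha}$ and $\kappa\asymp\varepsilon^{-5}e^{\lambda\varepsilon\alpha-2\pi^2/(\lambda\varepsilon)}$. In that case
$$\log\kappa=\frac{N/m-N_*(\gamma)}{\sqrt\gamma}+O(1+N\varepsilon^3).\tag{20}$$

Call a solution of (19) *admissible* if all its $n$ points satisfy $|L(E)-\alpha|\le1$ and $r^{0.64}\le|z/b|\le r^{0.11}$.

**Lemma 7.** *Assume either that $n=O(1/\varepsilon)$ and $\kappa\le e^{-c/\varepsilon}$, or that $n=2$ and $\kappa\to0$. Then the complex critical points given by admissible solutions, together with their shifts and negatives, have total multiplicity at most $4N/K$. No admissible solution has $|z/b|\ge r^{0.44}$ at all its points.*

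**Proof.** Use $L$ as a coordinate on the disc $|L-\alpha|\le\varepsilon^{-3/4}$, where $dE/dL=b(1+o(1))$. On this disc $r_1$ varies by a factor of at most $\exp(C\varepsilon^{-3/4}e_*)$. This factor is bounded if $e_*\le\varepsilon^2$ and is $\kappa^{-o(1)}$ otherwise. Hence $r_1/b^2=o(r)$.

Put $Z=z/b$ and $R=\varepsilon^{-2/3}$, and let $\Lambda=L(E+g)-L(E)$. By (18), on $r/C\le|Z|\le CR$ we have
$$a=o(1),\qquad\Lambda=O(|Z|+r/|Z|).$$
The passage to the midpoint $(t+a/2,\,L+\Lambda/2)$ is thus $o(1)$-close to the identity in the variables $(t,\varepsilon^{3/4}L)$. So we may regard $a$ and $\Lambda$ as functions of the midpoint, with the same bounds. Evaluation on $|Z|=1$ shows that the coefficient of $Z$ in $\Lambda$ is $[g]_1(E_*)+o(1)$ when $L=\alpha+O(1)$.

The relation (13) between an incoming point $(t^-,L^-)$ and an outgoing point $(t^+,L^+)$ is preserved when the two are exchanged and $(t,L)\mapsto(-\bar t,\bar L)$ is applied. In midpoint variables this says
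$$a(-\bar t,\bar L)=\overline{a(t,L)},\qquad\Lambda(-\bar t,\bar L)=-\overline{\Lambda(t,L)}.$$
We can therefore choose a real $L_*=\alpha+o(1)$ with $L_*-[a]_0(L_*)=\alpha$. Put
$$p=2\pi i(L-L_*),\qquad\Phi=2\pi i\Lambda,\qquad\Psi=-2\pi i\big(a-[a]_0(L_*)\big).$$
At $p=0$, the coefficient of $Z$ in $\Phi$ is real, and by Lemma 6 its modulus is of order one. Let $\zeta=e^w$ be the real multiple of $Z$ that makes this coefficient $-1$. Then (H1)–(H4) hold.

Let $w_j$ be the midpoint of the $j$th transition, and let $p_{j+1/2}$ be the value of $p$ after it. Equation (19) becomes
$$\delta p=\Phi,\qquad\delta w=2\pi i\alpha+p+\mu\Psi,\qquad w_{j+n}=w_j+2\pi iN .$$
This is (3) with $\mathcal R=0$. The elimination of $u,p$ by the implicit function theorem preserves multiplicities.

By Corollary 3, admissible solutions correspond to at most two values of $\omega^q$, counted with multiplicity. Each value determines the critical point up to shift and sign. The $q$-periodicity gives $x_{k+N/K}=(-1)^qx_k$, so each value accounts for at most $2N/K$ points. This proves the first claim.

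For the second claim, use the solution of Proposition 2 on $|\omega|=\sqrt r$ to form the loop of incoming points
$$\Gamma(\omega)=(\log f-\Psi/2,\ \mu p-\Phi/2)$$
in the coordinates $(w,p)$. System (3) says that
$$\mathcal T\Gamma(\omega)=\Gamma(e^{2\pi i\alpha}\omega)+(\mathcal R/2,\mathcal R).$$
The curves $P^-\Gamma$ and $P^-\mathcal T\Gamma=-P^-\Gamma$ have the same value of $\mathcal I$. So the linear homotopy from $\Gamma(e^{2\pi i\alpha}\,\cdot)$ to $\mathcal T\Gamma$ sweeps out zero area.

The area form is a constant times $(1+o(1))\,dw\wedge dp$. With $\varphi=\arg\omega$, we have $\partial_\varphi w=i+o(1)$ and $\partial_\varphi p=o(1)$. Therefore $\int(1+o(1))\mathcal R\,d\varphi=0$, so $|c_0|=o(\max|\mathcal R|)$ on this circle. Part 2 of Corollary 3 applies. ∎

## 5. Proof of Proposition 1

If the proposition were false, it would fail along a sequence with $\varepsilon\to0$ and $(N_*-N)/\sqrt\gamma\to\infty$. We pass to subsequences freely. We have $N=O(\varepsilon^{-2})$, and (2) gives $n=O(1/\varepsilon)$. By (20), the assumption of Lemma 7 holds both for $m=1$ and for $m\ge2$.

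A nonconstant critical point changes sign, since otherwise $\Delta x$ would have one sign. The bounds $|x|\le1$ and $|\Delta x|\le\varepsilon^2$ imply $|v|\le C$. Let $\bar E$ be the limit of $H$ at a sign change. The limiting solution of the differential equation stays in $[-1,1]$, so $0\le\bar E\le\frac14$.

**Case 1: $\bar E>0$.** Up to sign, the orbit at this sign change is $P^-(t,E)$ with $(\varepsilon t,E)\to(-ih(\bar E),\bar E)$. The chart is injective near that point.

If $\bar E=\frac14$, real points are fixed by (17), so $E$ is real and $|z|=\sqrt{r_1(E)}$. Moreover $E+g<\frac14$, since otherwise (11) shows that the orbit converges to $1$ or leaves $[-1,1]$.

By Lemma 5, $\mathcal T$ gives the coordinates of the next sign change, up to an integer shift of $t$. Being real, that point is again at depth $h(\bar E)+o(1)$. By (18), $E$ changes by an exponentially small amount, so we can repeat this around the whole ring. Each passage is a half-turn of $\phi$. Hence $m\ge1$ and (19) holds.

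Summing the first components of (19) shows that the mean of the values $L(E_j)$ along the orbit is $\alpha+O(\varepsilon)$. Hence $E_*$ exists and tends to $\bar E$. There are two possibilities.

- If $\bar E<\frac14$, the $L(E_j)$ differ by exponentially small amounts. Depth $y$ corresponds to
$$|z/b|=r^{2y/(1.99D)+o(1)},\tag{21}$$
and the exponent at $y=h(\bar E)$ is about $0.53$.
- If $\bar E=\frac14$, some number between the real values $E_j$ has $L=\alpha+O(\varepsilon)$. By (18), all $E_j$ are within $Cn\kappa b=o(b)$ of it. Also $|z/b|\asymp\kappa=r^{1/1.99}$.

In both cases the solution is admissible. The identity $\ell(\bar E)=\lim\varepsilon\alpha$ holds here, and also in Case 2 below. So $\bar E$ is determined by $m$, and one chart covers all critical points of winding number $m$. Lemma 7 gives the bound $4N/K$.

**Case 2: $\bar E=0$.** Here the real orbits are too deep for the chart, so we deform the parameter.

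We use two classical facts. First, on bounded sets, $F$ is within $O(\varepsilon^{10})$ of the time-$\varepsilon$ flow of a polynomial Hamiltonian $H+\varepsilon^2H_2+\cdots$ [10, Ch. IX]. Second, in one degree of freedom, the Birkhoff normal form at a nondegenerate centre converges, with analytic dependence on parameters [11].

Together they give coordinates on a fixed neighbourhood of $0$, convergent as $\varepsilon\to0$, with $\eta=\bar\xi$ at real points and
$$F(\xi,\eta)=\big(e^{-i\varepsilon\Omega}\xi,\ e^{i\varepsilon\Omega}\eta\big)+O\big(\varepsilon^{10}(|\xi|+|\eta|)\big),\qquad\Omega=\Omega_\varepsilon(\xi\eta)=\frac\pi{\ell(H)}+o(1).$$

Consider a nonzero complex $N$-periodic orbit in this neighbourhood, and put $\varrho=\max_k\max(|\xi_k|,|\eta_k|)$. Along it, $\xi\eta$ is constant up to $O(\varepsilon^8)$. So the recursion holds with a constant $\Omega$, up to an error $O(\varepsilon^9\varrho)$.

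Take discrete Fourier transforms. Distinct frequencies are $2\pi/N$ apart, so all modes but one contribute $O(N^2\varepsilon^9\varrho)$ in total. Hence there is an integer $m'\ge1$ with
$$\varepsilon\Omega=2\pi m'/N+O(\varepsilon^9),\qquad\xi_k=\xi_0e^{-2\pi im'k/N}+O(\varepsilon^5\varrho),\tag{22}$$
and similarly for $\eta$. This *label* $m'$ is locally constant, and for real orbits it is the winding number.

Our real orbits stay within $o(1)$ of the origin, because $|\xi|^2$ is almost conserved. Thus $m\ge1$ and $\varepsilon\alpha\to\pi$.

Fix a sufficiently small $E^\#>0$ and put $D=1.9\,h(E^\#)$. Keeping $N,m$ fixed, let $\varepsilon'$ increase from $\varepsilon$ to $\varepsilon^\#=\ell(E^\#)/\alpha\le2\varepsilon$. Let $\mathcal Z(\varepsilon')$ be the set of nonzero complex critical points with label $m$ and $\varrho\le(E^\#)^{0.4}$. The set $\mathcal Z(\varepsilon)$ contains all real critical points of winding number $m$.

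Take an orbit in $\mathcal Z(\varepsilon')$ with $|\xi|\ge c(E^\#)^{0.6}$. By (22), along a subsequence, it runs $m$ times around a curve $\{\mathbf X(s,\bar E'):\operatorname{Im}s=-y\}$, within distance $o(1)$. Here $\ell(\bar E')=\lim\varepsilon'\alpha$ and $0\le\bar E'\le E^\#$.

Since $X(s,0)=\sqrt2/\sin s$ and $\Omega=1+O(E^\#)$, we have $y=\log(1/|\xi|)+O(1)$, with a constant independent of $E^\#$. Thus
$$0.8\,h(E^\#)-O(1)\le y\le1.2\,h(E^\#)+O(1).$$
As in Case 1, the orbit solves (19), now in the chart about $\bar E'$. The exponent in (21) lies between $0.42$ and $0.638$, so the solution is admissible. This has two consequences.

- No orbit in $\mathcal Z(\varepsilon')$ has $\varrho=(E^\#)^{0.4}$. After complex conjugation, $\xi$ would attain this maximum. The exponent in (21) would then be below $0.43$, contradicting Lemma 7.
- At $\varepsilon^\#$ we have $|\xi\eta|\asymp E^\#$, so every orbit in $\mathcal Z(\varepsilon^\#)$ is admissible. Its total multiplicity is therefore at most $4N/K$.

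Points of $\mathcal Z(\varepsilon')$ also cannot approach $0$ as $\varepsilon'$ varies. By (22), that could happen only at the coupling $\gamma_m$, which (2) excludes.

So no solution enters or leaves $\mathcal Z(\varepsilon')$, and its total multiplicity is constant. It is therefore at most $4N/K$ at $\varepsilon'=\varepsilon$. This proves Proposition 1, and with it part (a). ∎

**Saddle heights.** We have
$$V(x)-V(1,\dots,1)=\sum_k\Big[\tfrac12\big((x_{k+1}-x_k)/\varepsilon\big)^2+\tfrac14(1-x_k^2)^2\Big].$$
By the description above, each half-turn contributes a Riemann sum along the limiting orbit. When $\bar E=\frac14$, formula (11) bounds the tails of this sum.

Hence, uniformly in the range (a) as $\gamma\to\infty$, the height of a critical point of winding number $m$ is $(1+o(1))N$ times the time average of $\frac12v^2+\frac14(1-x^2)^2$. The average is over the real orbit with $\ell(E)=\max(\pi,\varepsilon N/(2m))$. In particular, the index-one saddles have height $(\frac43+o(1))\sqrt\gamma$ when also $\gamma=o(N^2)$.

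## 6. Proof of part (b)

It suffices to treat a sequence with $\varepsilon\to0$ and $(N-N_*)/\sqrt\gamma\to\infty$. Take $\bar E=\frac14$ and $m=1$. Then $Ne_*$ is exponentially small, and $\kappa\to\infty$ by (20).

*Pinned solutions.* Work on the real set fixed by (17), with coordinates $\tau=\operatorname{Re}t$ and $E$. There $g$ is real. For $E-E_*=O(b)$, Lemma 6 and (18) give
$$g/\sqrt{r_1(E_*)}=A\cos(2\pi\tau+\varphi_0)+o(1),\qquad A\asymp1,$$
together with the corresponding estimate for the $\tau$-derivative. Let $\tau_0$ be a zero of the cosine.

Take integers $N_1+N_2=N$ with $|N_j-N/2|\le3$, and write $E_j=E(L_j)$. Equation (19) follows from the system
$$g(\tau_j,E_{j-1})=E_j-E_{j-1},\qquad\tau_{j+1}=\tau_j+\operatorname{Re}a(\tau_j,E_{j-1})-L_j+N_j,\qquad j\in\mathbb Z/2 .$$
Divide the first equation by $\sqrt{r_1(E_*)}$, and recall that $dE/dL\asymp\sqrt{r_1}/\kappa$. On bounded sets of $(\tau_j,L_j-N_j)$, the system is then a $C^1$-small perturbation of
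$$A\cos(2\pi\tau_j+\varphi_0)=0,\qquad L_j-N_j=\tau_j-\tau_{j+1}.$$
So it has a nondegenerate solution with $\tau_j=\tau_0+o(1)$ and $L_j=N_j+o(1)$.

This gives a nondegenerate critical point $x$ that is positive between two kinks. Up to $o(1)$, the kinks are at $\sigma_1=-\tau_0$ and $\sigma_2=N_1-\tau_0$; take $N_1=\lfloor N/2\rfloor$. Using $(N_1+2,N_2-2)$ and shifting by one site gives a second such point $x'$, with kinks at $\sigma_1-1$ and $\sigma_2+1$.

*They are ordered.* We claim that $x_k<x'_k$ for all $k$. Within distance $C/\varepsilon$ of a kink at $\sigma$, each solution equals
$$\pm\tanh\big(\varepsilon(k-\sigma+o(1))/\sqrt2\big)+O(\varepsilon^2).$$
The displacement by one site therefore gives $x'_k-x_k\ge c\varepsilon$ there.

On the rest of the positive plateau, (11) and $Ne_*=o(\varepsilon)$ give
$$x_k=\mathcal X_\varepsilon\big(-2e^{-\lambda_0\varepsilon(k-\sigma_1+o(1))},\,-2e^{-\lambda_0\varepsilon(\sigma_2-k+o(1))}\big),$$
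where $\lambda_0$ is the value of $\lambda$ at $E=\frac14$. The same formula holds for $x'$ with its own kinks. Since $\mathcal X_\varepsilon$ is increasing in both small arguments, $x_k<x'_k$ there too. The negative plateau is treated in the same way.

*A local minimum.* Let $y$ minimise $V$ on the box $x\le y\le x'$. It takes both signs, so it is nonconstant. If $y$ is interior to the box, it is a local minimum.

Suppose instead that $y_k=x_k$ for some $k$. Then
$$0\le\partial_kV(y)=-\tfrac\gamma2\big[(y_{k+1}-x_{k+1})+(y_{k-1}-x_{k-1})\big].$$
So $y$ agrees with $x$ at the neighbouring sites, and hence everywhere. The Hessian at $x$ is then nonnegative on the positive cone. By the Perron–Frobenius theorem, this cone contains its lowest eigenvector. Since $x$ is nondegenerate, the Hessian is positive definite, and $x$ is a local minimum. The case $y_k=x'_k$ is symmetric. ∎
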